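# The semitensor product for nonaffine morphisms of ind-schemes, and its independence of the base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski constructed the semitensor product on the semiderived category of an ind-scheme with a flat *affine* morphism to an ind-Noetherian base with a dualizing complex. We remove the affineness hypothesis. We also show that, when the fibres are regular in a suitable sense, the semiderived category does not depend on the fibration, and the semitensor product depends on it only through a graded line bundle. This answers Positselski's question about nonlinear coordinate changes.

## 1. Introduction

Throughout, $\pi:\mathfrak Y\to\mathfrak X$ is a flat morphism of strict ind-schemes. We assume that $\mathfrak X=\varinjlim_{\gamma\in\Gamma}X_\gamma$ with $X_\gamma$ Noetherian and semi-separated, and that the schemes $Y_\gamma=X_\gamma\times_{\mathfrak X}\mathfrak Y$ are quasi-compact and semi-separated. The directed poset $\Gamma$ may be uncountable. The natural morphisms are denoted
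$$\pi_\gamma:Y_\gamma\to X_\gamma,\qquad k_{\gamma\delta}:Y_\gamma\to Y_\delta,\qquad k_\gamma:Y_\gamma\to\mathfrak Y.$$

Let $\mathcal T$ be the category of quasi-coherent torsion sheaves on $\mathfrak Y$. In this generality, [P, Appendix] defines the *semiderived category* $\mathsf D^{\rm si}=\mathsf D^{\rm si}_{\mathfrak X}(\mathfrak Y\text{-tors})$. It is the quotient of the homotopy category of $\mathcal T$ by the semiacyclic complexes. Definitions are recalled in §2.

### Known results

Suppose that $\pi$ is **affine** and that $\mathfrak X$ has a dualizing complex $E$. Positselski [P, §§7–8] proved that $\mathsf D^{\rm si}$ is compactly generated and equivalent to the derived category $\mathsf D(\mathfrak Y_{\mathfrak X}\text{-flat})$ of $\mathfrak X$-flat pro-sheaves. His main result is the construction of a tensor structure on $\mathsf D^{\rm si}$ with unit $\pi^*E$, the *semitensor product*. This extends work of Iyengar–Krause, Neeman and Murfet [IK, N, M].

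Two problems are left open in [P].

* **Nonaffine morphisms.** The final remark of [P] calls this case a challenge. The resolutions used to define the product are unavailable, and even the closure of semiacyclic complexes under coproducts is not established.
* **Dependence on the fibration.** By [P, §10], one may compose $\pi$ with a weakly smooth affine morphism of finite type. For the Tate affine space $\Bbbk((t))$ this gives invariance under *linear* coordinate changes. Question 11.2 of [P] asks whether the semiderived category is preserved by all continuous polynomial coordinate changes.

Later, Positselski constructed a semico-semicontra correspondence for flat fibrations of *schemes* [P2]. In view of that work, we claim no novelty for Theorem A(2) below when $\mathfrak X$ is a scheme. The papers [P3, P4] develop the homological algebra of flat pro-sheaves on formal schemes and countably indexed ind-schemes. To my knowledge, both problems above have remained open.

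### New results

**Theorem A.** *Let $\pi$ be as above, not necessarily affine.*

1. *The semiacyclic complexes are closed under coproducts and filtered colimits. The category $\mathsf D^{\rm si}$ is compactly generated by the objects $k_{\gamma*}(G_\gamma\otimes^{\mathbb L}\pi_\gamma^*M)$, where $G_\gamma$ is a perfect generator of the derived category of $Y_\gamma$ and $M$ is coherent on $X_\gamma$.*

*Suppose moreover that $\mathfrak X$ has a dualizing complex $E$.*

2. *The functor $\pi^*E\otimes-:\mathsf D(\mathfrak Y_{\mathfrak X}\text{-flat})\to\mathsf D^{\rm si}$ is an equivalence.*
3. *The category $\mathsf D^{\rm si}$ has a tensor triangulated structure $\lozenge$ with unit $\pi^*E$, preserving coproducts in each variable. It comes from a symmetric monoidal stable $\infty$-category. The functors $\pi^*$ (from the coderived category of $\mathfrak X$ with its cotensor product) and $\mathbb Rk_\gamma^!$ are tensor functors. For affine $\pi$, the structure is that of [P].*

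Call a quasi-compact semi-separated scheme *h-regular* if every acyclic complex of quasi-coherent sheaves on it is coacyclic in Becker's sense. Examples are regular Noetherian schemes, and schemes that are locally spectra of filtered colimits of regular Noetherian rings along flat maps (Lemma 7.1). A *graded line bundle* is a line bundle placed in a locally constant cohomological degree.

**Theorem B.** *Suppose that all fibres of $\pi$ are h-regular.*

1. *The semiacyclic complexes are exactly the Becker-coacyclic ones. Thus $\mathsf D^{\rm si}=\mathsf D^{\rm co}(\mathcal T)$ depends only on $\mathfrak Y$.*
2. *Let $\pi':\mathfrak Y\to\mathfrak X'$ be any other morphism satisfying the same assumptions. Let $E,E'$ be dualizing complexes on $\mathfrak X,\mathfrak X'$, with semitensor products $\lozenge,\lozenge'$. Then there is a graded line bundle $L$ on $\mathfrak Y$ such that $\pi'^*E'\simeq L\otimes\pi^*E$ in $\mathsf D^{\rm co}(\mathcal T)$ and*
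$$L\otimes-:(\mathsf D^{\rm co}(\mathcal T),\lozenge)\longrightarrow(\mathsf D^{\rm co}(\mathcal T),\lozenge')$$
*is a tensor equivalence.*

No morphism between $\mathfrak X$ and $\mathfrak X'$ is assumed in part 2.

**Corollary C.** *Question 11.2 of [P] has a positive answer. Let*
$$\mathfrak R=\varprojlim\nolimits_n\Bbbk[x_i:i\ge -n],\qquad \mathfrak A=\varprojlim\nolimits_n\Bbbk[x_{-n},\dots,x_{-1}].$$
*Every automorphism of the topological ring $\mathfrak R$ preserves the semiderived category of discrete $\mathfrak R$-modules relative to $\mathfrak A$. It also preserves the semitensor product up to a cohomological shift.*

The proofs avoid flat resolutions on $\mathfrak Y$. We show that $\mathsf D^{\rm si}$ is the $\infty$-categorical limit of the semiderived categories of the $Y_\gamma$. Resolutions are then needed only on each $Y_\gamma$ separately.

The use of such limits follows the theory of ind-coherent sheaves [G]. Section 7 is modelled on Raskin's action of $\mathrm{IndCoh}^!$ on $\mathrm{IndCoh}^*$ [R], where invertible objects are also identified with graded line bundles. We do not treat the diagonal formula of [P, §9].

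## 2. Preliminaries

We write $\mathsf C(-)$ and $\mathsf K(-)$ for the category of complexes and its homotopy category. Tensor products of complexes use direct sums, and Hom complexes use products. Sheaves on schemes are quasi-coherent.

### 2.1. Coacyclic complexes

Let $\mathsf A$ be a Grothendieck category. A complex $N$ is *coacyclic* (always in Becker's sense) if $\operatorname{Hom}^\bullet(N,J)$ is acyclic for every complex of injectives $J$. The quotient of $\mathsf K(\mathsf A)$ by the coacyclic complexes is $\mathsf D^{\rm co}(\mathsf A)$. We use the following facts.

**(C1)** The inclusion $\mathsf K(\operatorname{Inj}\mathsf A)\subset\mathsf K(\mathsf A)$ has a left adjoint $\mathbf i$, and $N\to\mathbf iN$ has coacyclic cone [P, §A.1].

**(C2)** The coacyclic complexes form the closure of the contractible complexes under extensions and filtered colimits [PS, Corollary 7.17].

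**(C3)** Consequently, coacyclic complexes are acyclic. They are preserved by exact coproduct-preserving functors and, on a scheme, by tensoring with any complex of flat sheaves. The direct-sum totalization of a bounded below exact complex of complexes is coacyclic, as one sees using canonical truncations.

**(C4)** On a quasi-compact semi-separated scheme, coacyclicity is Zariski local [P, §A.2].

We also use the standard lemma on Verdier quotients.

**(V)** Let $\mathsf K'\subset\mathsf K$ be a full triangulated subcategory and $\mathsf N\subset\mathsf K$ a thick subcategory. Suppose every object has a morphism to an object of $\mathsf K'$ with cone in $\mathsf N$. Then $\mathsf K'/(\mathsf K'\cap\mathsf N)\simeq\mathsf K/\mathsf N$. The dual statement holds too.

### 2.2. Local conditions

Let $f:Y\to X$ be one of the morphisms $\pi_\gamma$. A *chart* is an affine open $V=\operatorname{Spec}R\subset Y$ together with an affine open $U=\operatorname{Spec}A\subset X$ containing $f(V)$. The inclusion $V\to Y$ is affine, and the intersection of $V$ with any affine open is again a chart.

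A complex $C$ of $A$-modules is *pure acyclic* if $M\otimes_AC$ is acyclic for all modules $M$. Equivalently, $\operatorname{Hom}_A(M,C)$ is acyclic for all finitely presented $M$. Recall three standard facts.

* The tensor product of a pure acyclic complex with any complex is pure acyclic, since every complex is a filtered union of bounded ones.
* A complex of flat modules is pure acyclic if and only if it is acyclic with flat cocycles.
* Over a Noetherian ring, a complex of injectives is pure acyclic if and only if it is contractible.

A sheaf $K$ on $Y$ is *$X$-flat*, respectively *$X$-injective*, if $K(V)$ is flat, respectively injective, over $A$ for every chart. A complex $C$ is *null* if $C(V)$ is pure acyclic over $A$ for every chart. A *weak equivalence* is a chain map with null cone.

For finitely generated $M$, the functors $\operatorname{Tor}^A_p(M,-)$ and $\operatorname{Ext}_A^p(M,-)$ commute with localization at primes of $R$. So the three conditions can be checked on stalks, and hence on any covering by charts. They are preserved by restriction to opens and by direct image along affine open immersions. Since coherent sheaves extend from $U$ to $X$,
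$$C\text{ is null}\iff \mathcal Hom(f^*M,C)\text{ is acyclic for all coherent }M\text{ on }X.\tag{2.1}$$

Fix a finite covering by charts $j_\alpha:V_\alpha\to Y$. Every sheaf embeds into one of the form
$$\textstyle\bigoplus_\alpha j_{\alpha*}I_\alpha,\qquad I_\alpha\text{ an injective }\mathcal O(V_\alpha)\text{-module}.\tag{2.2}$$
Thus every injective sheaf is a summand of such a sheaf. As $f$ is flat, injective sheaves are $X$-injective.

### 2.3. Sheaves on ind-schemes

On a chart of $Y_\delta$, the functor $k_{\gamma\delta}^!$ is $\operatorname{Hom}_A(A/\mathfrak a,-)$, where $\mathfrak a$ is the ideal of $X_\gamma$. It preserves injectivity over the base and nullity. Likewise, $k_{\gamma\delta}^*$ preserves flatness over the base and nullity.

A *torsion sheaf* is a family $N=(N_\gamma)$ with transitive isomorphisms $N_\gamma\simeq k_{\gamma\delta}^!N_\delta$. We use the following facts from [P, §2].

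* The category $\mathcal T$ is Grothendieck and depends only on $\mathfrak Y$.
* The functor $N\mapsto N_\gamma$ preserves filtered colimits and has an exact left adjoint $k_{\gamma*}$. In particular, it is left exact and preserves injectives.
* One has $N=\varinjlim k_{\gamma*}N_\gamma$, and $(k_{\delta*}Q)_\gamma=k_{\gamma\delta}^!Q$ for $\gamma\le\delta$.

Let $\mathcal I_\gamma$ be the class of $X_\gamma$-injective sheaves on $Y_\gamma$. Let $\mathcal I\subset\mathcal T$ consist of those $K$ with $K_\gamma\in\mathcal I_\gamma$ for all $\gamma$. A complex in $\mathcal I$ is *null* if all its components $K_\gamma$ are null.

A complex $N$ in $\mathcal T$ is *semiacyclic* if $\mathbf iN$ is null. This is the definition of [P, §A.5], written out for coverings by charts.

A *pro-sheaf* is a family $F=(F_\gamma)$ with transitive isomorphisms $k_{\gamma\delta}^*F_\delta\simeq F_\gamma$. Flatness, $\mathfrak X$-flatness and nullity are defined componentwise. The category $\mathsf D(\mathfrak Y_{\mathfrak X}\text{-flat})$ is the homotopy category of $\mathfrak X$-flat pro-sheaves modulo the null complexes. These are the acyclic complexes for the componentwise exact structure, since their cocycles are flat over the base and commute with base change.

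## 3. Semiacyclicity and compact generation

**Lemma 3.1.** *Let $h:\mathsf A\to\mathsf B$ be a left exact functor between Grothendieck categories that preserves filtered colimits. Let $\mathcal H\subset\mathsf A$ contain the injectives and be closed under finite sums and filtered colimits. Assume that $R^ph$ vanishes on $\mathcal H$ for $p>0$. Then:*

1. *If $K\in\mathsf C(\mathcal H)$ is coacyclic, then $h(K)$ is acyclic. Hence $h(K)\to h(\mathbf iK)$ is a quasi-isomorphism for every $K\in\mathsf C(\mathcal H)$.*
2. *The functors $N\mapsto H^nh(\mathbf iN)$ commute with filtered colimits in $\mathsf C(\mathsf A)$.*

*Proof.* By a resolution of a complex $N$ we mean an exact sequence of complexes
$$0\to N\to K^0\to K^1\to\cdots,\qquad K^p\in\mathsf C(\mathcal H).$$
The direct-sum totalization $\operatorname{Tot}K^\bullet$ lies in $\mathsf C(\mathcal H)$. The map $N\to\operatorname{Tot}K^\bullet$ has coacyclic cone by (C3).

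The Grothendieck category $\mathsf C(\mathsf A)$ has functorial injective resolutions $J^\bullet(N)$ [St, 079H], and its injective objects have injective terms. Put $T(N)=h(\operatorname{Tot}J^\bullet(N))$.

Every resolution $K^\bullet$ maps to $J^\bullet(N)$. For any such map and each $n$, the map $h(K^{\bullet,n})\to h(J^{\bullet,n})$ is a quasi-isomorphism, as both sides compute $Rh(N^n)$. By (C3), $h(\operatorname{Tot}K^\bullet)\to T(N)$ is a quasi-isomorphism. So $T(N)$ can be computed from any resolution.

A filtered colimit of resolutions is a resolution. Therefore $H^nT$ commutes with filtered colimits.

Consider the class of complexes $N$ with $T(N)$ acyclic. It is closed under filtered colimits, and under extensions by the horseshoe lemma. It contains the contractible complexes: such a complex has the form $\operatorname{cone}(\mathrm{id}_Z)$, and is resolved by the complexes $\operatorname{cone}(\mathrm{id}_{J^p(Z)})$. By (C2), the class contains all coacyclic complexes. A complex in $\mathcal H$ is its own resolution, so (1) follows.

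Applying (1) to $\operatorname{Tot}J^\bullet(N)$ gives natural isomorphisms $H^nT(N)\simeq H^nh(\mathbf iN)$. This proves (2). ∎

For $M$ coherent on $X_\gamma$, define
$$h_{\gamma,M}:\mathcal T\to Y_\gamma\text{-qcoh},\qquad h_{\gamma,M}(N)=\mathcal Hom(\pi_\gamma^*M,N_\gamma).$$

**Lemma 3.2.** *Lemma 3.1 applies to $h=h_{\gamma,M}$ and $\mathcal H=\mathcal I$.*

*Proof.* The functor is left exact, and it preserves filtered colimits because $\pi_\gamma^*M$ is finitely presented. The class $\mathcal I$ contains the injectives. It is closed under sums and filtered colimits because the $X_\gamma$ are Noetherian.

Embed $K\in\mathcal I$ into an injective $J$, and put $Q_\delta=J_\delta/K_\delta$. On every chart, the sequence
$$0\to K_\delta\to J_\delta\to Q_\delta\to0$$
splits over $A$. So $Q_\delta\in\mathcal I_\delta$, and the sequence stays exact under all the functors $k_{\beta\delta}^!$ and $\mathcal Hom(\pi_\delta^*M',-)$ with $M'$ coherent. Thus $Q=(Q_\delta)$ is a torsion sheaf in $\mathcal I$, it is the cokernel of $K\to J$, and $h$ preserves this short exact sequence. Iterating gives an injective resolution of $K$ on which $h$ is exact. ∎

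**Corollary 3.3.** *A complex in $\mathcal I$ is semiacyclic if and only if it is null. Semiacyclic complexes are closed under filtered colimits and coproducts. Moreover,*
$$\mathsf K(\operatorname{Inj}\mathcal T)/\mathrm{null}\;\simeq\;\mathsf K(\mathcal I)/\mathrm{null}\;\simeq\;\mathsf D^{\rm si}.$$

*Proof.* By (2.1), $N$ is semiacyclic exactly when all $h_{\gamma,M}(\mathbf iN)$ are acyclic. Apply Lemma 3.1, and then (C1) and (V). ∎

Write $\mathsf D(Y_\gamma)=\mathsf D(Y_\gamma\text{-qcoh})$. This is the usual quasi-coherent derived category [St, 08DB], and it has a perfect generator $G_\gamma$ by the Bondal–Van den Bergh theorem [St, 09IS]. Every sheaf on $Y_\gamma$ is a quotient of a flat one [EP, Lemma A.1]. So we may represent $G_\gamma$ and its dual $G_\gamma^\vee$ by bounded complexes of flat sheaves.

Then $\mathbb R\!\operatorname{Hom}(G_\gamma,-)$ is computed by a finite Čech complex of $G_\gamma^\vee\otimes-$. It therefore has bounded cohomological amplitude and commutes with filtered colimits of complexes. Put
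$$P_{\gamma,M}=k_{\gamma*}(G_\gamma\otimes\pi_\gamma^*M).$$

**Lemma 3.4.** *For $K\in\mathsf C(\mathcal I)$ there is a natural isomorphism*
$$\operatorname{Hom}_{\mathsf D^{\rm co}(\mathcal T)}(P_{\gamma,M},K)\simeq\operatorname{Hom}_{\mathsf D(Y_\gamma)}(G_\gamma,h_{\gamma,M}K),$$
*which sends a chain map to its adjoint.*

*Proof.* By Lemma 3.1(1), we may assume that $K$ is a complex of injectives. Put $H=h_{\gamma,M}K$. The left side is then $\operatorname{Hom}_{\mathsf K}(G_\gamma,H)$, and we must show that it maps bijectively to $\operatorname{Hom}_{\mathsf D}(G_\gamma,H)$.

By bounded amplitude, neither group changes when $H$ is brutally truncated to a sufficiently large finite interval. By dévissage, it then suffices to prove that
$$\operatorname{Ext}^p(F,\mathcal Hom(\pi_\gamma^*M,I))=0\qquad(p>0)$$
for $F$ flat and $I$ injective.

As there are enough flat sheaves, any class in this group is represented by a cocycle of $\operatorname{Hom}(F_\bullet\otimes\pi_\gamma^*M,I)$ for some flat resolution $F_\bullet\to F$. This complex is exact in positive degrees, since $F$ is flat and $I$ is injective. ∎

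*Proof of Theorem A(1).* Coproducts in $\mathsf D^{\rm co}(\mathcal T)$ are computed termwise, and $\mathsf C(\mathcal I)$ is closed under them. So Lemma 3.4 shows that the $P_{\gamma,M}$ are compact in $\mathsf D^{\rm co}(\mathcal T)$. Together with (2.1), it also shows that the right orthogonal of their shifts consists exactly of the semiacyclic complexes.

Let $\mathcal L\subset\mathsf D^{\rm co}(\mathcal T)$ be the localizing subcategory they generate. By Bousfield localization, $\mathcal L$ is the left orthogonal of the semiacyclic complexes, and $\mathcal L\to\mathsf D^{\rm si}$ is an equivalence. With Corollary 3.3, this proves the claim. ∎

## 4. The semiderived category as a limit

We recall two facts about $\infty$-categorical localization, performed in a larger universe if necessary.

First, let $\mathcal C$ be a full subcategory of complexes over an additive category, closed under finite sums, shifts and cones. Let $W$ consist of the maps whose cones lie in a given thick subcategory of its homotopy category. Then $\mathcal C[W^{-1}]$ is a stable $\infty$-category whose homotopy category is the Verdier quotient [HA, 1.3.4.5], [NS, Theorem I.3.3]. An exact functor of stable $\infty$-categories is an equivalence if it is one on homotopy categories.

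Second, localization preserves finite products. Hence it takes symmetric monoidal categories and their module categories to symmetric monoidal $\infty$-categories and modules over them, provided the tensor products preserve $W$ in each variable. This construction is functorial [HA, §4.1.7]. The diagrams that we localize are pseudofunctors with values in ordinary categories.

Inverting weak equivalences, put
$$\mathcal S=\mathsf C(\mathcal I)[W^{-1}],\qquad\mathcal S_\gamma=\mathsf C(\mathcal I_\gamma)[W^{-1}].$$
The homotopy category of $\mathcal S$ is $\mathsf D^{\rm si}$. The functors $k_{\gamma\delta}^!$ make the $\mathcal S_\gamma$ an inverse system.

**Proposition 4.1.** *The functor $\mathcal S\to\varprojlim_\gamma\mathcal S_\gamma$, $K\mapsto(K_\gamma)$, is an equivalence.*

*Proof.* Section 3 applies to each $\pi_\gamma$. So all these stable $\infty$-categories are compactly generated [HA, §1.4.4]. Identify their homotopy categories with the subcategories $\mathcal L$ and $\mathcal L_\gamma$ of the coderived categories.

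Let $k$ be $k_{\gamma\delta}$ or $k_\gamma$. On coderived categories, $k_*$ is left adjoint to the functor $k^!$ applied to complexes of injectives. The latter preserves semiacyclicity, so $k_*$ respects the left orthogonals $\mathcal L_\gamma,\mathcal L_\delta,\mathcal L$. Its restriction is left adjoint to $k^!$ on semiderived categories. The adjunction isomorphisms hold for all shifts, so they give adjunctions of stable $\infty$-categories. Since $k^!$ preserves coproducts, $k_*$ preserves compact objects.

Passing to left adjoints [HTT, §5.5.3], we must prove that $\mathcal S$ is the colimit of the $\mathcal S_\gamma$ in presentable $\infty$-categories. That colimit is $\operatorname{Ind}(\varinjlim\mathcal S_\gamma^c)$, where $c$ denotes compact objects. The images of the $\mathcal S_\gamma^c$ are compact and generate $\mathcal S$. It therefore suffices to show that
$$\varinjlim_{\delta\ge\gamma}\operatorname{Hom}(k_{\gamma\delta*}P,k_{\gamma\delta*}Q[n])\longrightarrow\operatorname{Hom}(k_{\gamma*}P,k_{\gamma*}Q[n])\tag{4.1}$$
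is bijective for compact $P,Q\in\mathcal L_\gamma$, with Hom taken in the coderived categories. Compact objects lie in the thick subcategory generated by the bounded complexes $G_\gamma\otimes\pi_\gamma^*M$. So it is enough to treat $P=G_\gamma\otimes\pi_\gamma^*M$ and an arbitrary single sheaf $Q$.

Consider systems of sheaves $(B_\delta)_{\delta\ge\gamma}$ with transitive maps $k_{\delta\epsilon*}B_\delta\to B_\epsilon$. They form a Grothendieck category with componentwise exactness [P, Proposition 2.6]. Evaluation at $\delta$ has an exact left adjoint, whose value on $B$ is $k_{\delta\epsilon*}B$ at $\epsilon\ge\delta$ and zero elsewhere. Hence evaluation preserves injectives.

Choose an injective resolution $(J_\delta)$ of the system $(k_{\gamma\delta*}Q)$. Each $J_\delta$ is an injective resolution of $k_{\gamma\delta*}Q$. The complex $K=\varinjlim_\delta k_{\delta*}J_\delta$ is a right resolution of $k_{\gamma*}Q$. By (C3), all these resolution maps have coacyclic cones. Moreover,
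$$K_\beta=\varinjlim\nolimits_\delta k_{\beta\delta}^!J_\delta$$
for every $\beta$, so $K\in\mathsf C(\mathcal I)$.

Apply Lemma 3.4 to $\mathfrak Y$, and to $Y_\delta$ with the two-term presentation $Y_\gamma\subset Y_\delta$. It identifies (4.1) with the natural map
$$\varinjlim_\delta\operatorname{Hom}_{\mathsf D(Y_\gamma)}\bigl(G_\gamma,\mathcal Hom(\pi_\gamma^*M,k_{\gamma\delta}^!J_\delta)[n]\bigr)\to\operatorname{Hom}_{\mathsf D(Y_\gamma)}\bigl(G_\gamma,\mathcal Hom(\pi_\gamma^*M,K_\gamma)[n]\bigr).$$
This is bijective because $\mathcal Hom(\pi_\gamma^*M,-)$ and $\mathbb R\!\operatorname{Hom}(G_\gamma,-)$ commute with filtered colimits. ∎

## 5. The equivalence with pro-sheaves

Let $E$ be a dualizing complex on $\mathfrak X$. Thus $E$ is a complex of injective torsion sheaves, and each $E_\gamma$ is a dualizing complex on $X_\gamma$. For an affine open $U=\operatorname{Spec}A\subset X_\gamma$, put $D=E_\gamma(U)$. We use only the affine case of covariant duality ([IK, N]; see [P, §4.5]).

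**(D)** Let $F$ be a complex of flat $A$-modules and $I$ a complex of injective ones. Then $D\otimes_AF$ has injective terms and $\operatorname{Hom}_A(D,I)$ has flat terms. The maps
$$F\to\operatorname{Hom}_A(D,D\otimes_AF),\qquad D\otimes_A\operatorname{Hom}_A(D,I)\to I$$
have pure acyclic cones.

On complexes of sheaves on $Y_\gamma$, consider the adjoint dg functors
$$\Phi_\gamma=\pi_\gamma^*E_\gamma\otimes-,\qquad\Psi_\gamma=\mathcal Hom_{\rm qc}(\pi_\gamma^*E_\gamma,-),$$
where $\mathcal Hom_{\rm qc}$ is the quasi-coherent internal Hom. The functor $\Phi_\gamma$ preserves nullity and takes complexes of $X_\gamma$-flat sheaves into $\mathsf C(\mathcal I_\gamma)$.

**Lemma 5.1.** *Let $J$ be a complex of injective sheaves on $Y_\gamma$.*

1. *The complex $\Psi_\gamma J$ has $X_\gamma$-flat terms and is null if $J$ is. The counit $\Phi_\gamma\Psi_\gamma J\to J$ is a weak equivalence.*
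2. *If $F$ has $X_\gamma$-flat terms and $u:\Phi_\gamma F\to J$ is a weak equivalence, then so is its adjoint $F\to\Psi_\gamma J$.*

*Proof.* Drop the index $\gamma$. For a chart $j:V\to Y$ and a complex $B$ of $R$-modules, the projection formula and adjunction give
$$\Phi j_*B=j_*(D\otimes_AB),\qquad\Psi j_*B=j_*\operatorname{Hom}_A(D,B),$$
compatibly with units and counits.

Let $\check CK$ be the totalized alternating Čech complex of $K$ for a finite covering by charts $V_\alpha$. The map $K\to\check CK$ is a homotopy equivalence on each $V_\alpha$, hence a weak equivalence. Also $\check C\Phi=\Phi\check C$. The complex $\check CK$ has a finite termwise split filtration whose quotients are shifts of complexes $j_*j^*K$ for charts $j$. So (D) gives the following.

* If $K$ has $X$-injective terms, then $\Psi\check CK$ has $X$-flat terms and is null if $K$ is. The counit $\Phi\Psi\check CK\to\check CK$ is a weak equivalence.
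* If $F$ has $X$-flat terms, the unit $\check CF\to\Psi\Phi\check CF$ is a weak equivalence.

The augmented Čech complex of a sheaf $j_{\alpha*}I_\alpha$ is split exact. Indeed, it is the direct image of the augmented Čech complex for a covering of $V_\alpha$ that has $V_\alpha$ as a member. By (2.2), the same holds for every injective sheaf. Therefore $J\to\check CJ$ is termwise split injective and is a homotopy equivalence. This proves (1).

For (2), the composite $F\to\Psi J\to\Psi\check CJ$ equals
$$F\to\check CF\to\Psi\Phi\check CF=\Psi\check C\Phi F\to\Psi\check CJ.$$
The first two arrows are weak equivalences. The last has the null cone $\Psi\check C(\operatorname{cone}u)$. Since $\Psi J\to\Psi\check CJ$ is a homotopy equivalence, (2) follows. ∎

*Proof of Theorem A(2).* For a flat $A$-module $B$, the natural map
$$\operatorname{Hom}_A(A/\mathfrak a,D)\otimes_{A/\mathfrak a}B/\mathfrak aB\to\operatorname{Hom}_A(A/\mathfrak a,D\otimes_AB)$$
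is an isomorphism. So on complexes that are termwise flat over the base we have transitive isomorphisms
$$\Phi_\gamma k_{\gamma\delta}^*\simeq k_{\gamma\delta}^!\Phi_\delta.\tag{5.1}$$
For a complex $F$ of $\mathfrak X$-flat pro-sheaves, $\Phi F=(\Phi_\gamma F_\gamma)$ is therefore a complex in $\mathcal I$. It is the complex $\pi^*E\otimes F$ of [P, §3.2].

For the other direction we use [P, Lemma 4.27]. It says that
$$k^*\mathcal Hom_{\rm qc}(N,I)\to\mathcal Hom_{\rm qc}(k^!N,k^!I)$$
is an isomorphism when $k$ is a finitely presented closed immersion into a quasi-compact semi-separated scheme, $N$ is any complex, and $I$ is a complex of injectives. So for a complex $J$ of injective torsion sheaves, $\Psi J=(\Psi_\gamma J_\gamma)$ is a complex of $\mathfrak X$-flat pro-sheaves.

The displayed map is obtained by adjunction from the natural maps $k^*F\otimes k^!N\to k^!(F\otimes N)$, which also give (5.1). Hence the componentwise adjunctions assemble into
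$$\operatorname{Hom}^\bullet(\Phi F,J)=\operatorname{Hom}^\bullet(F,\Psi J).$$

Both functors preserve nullity. By Corollary 3.3, $\Phi$ and $\Psi\mathbf i$ descend to functors between $\mathsf D(\mathfrak Y_{\mathfrak X}\text{-flat})$ and $\mathsf D^{\rm si}$. The map $\Phi\Psi J\to J$ is a weak equivalence by Lemma 5.1(1). The cone of $\Phi F\to\mathbf i\Phi F$ is a coacyclic complex in $\mathcal I$, hence null. So $F\to\Psi\mathbf i\Phi F$ is a weak equivalence by Lemma 5.1(2). The two functors are thus mutually inverse. ∎

## 6. The semitensor product

Again let $f:Y\to X$ be one of the $\pi_\gamma$, or its restriction to a quasi-compact open. Call a complex $P$ of flat sheaves on $Y$ *adjusted* if $P\otimes C$ is null for every null complex $C$ of arbitrary sheaves.

**Lemma 6.1.**

1. *The pullback of a complex of flat sheaves on $X$ is adjusted. Adjusted complexes are closed under shifts, tensor products and filtered colimits. In a short exact sequence of complexes of flat sheaves, if two terms are adjusted, so is the third.*
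2. *Adjustedness is local on $Y$ and is preserved by direct image along affine open immersions.*
3. *The functors $k_{\gamma\delta}^*$ preserve adjustedness.*

*Proof.* (1) The first assertion holds because pure acyclic complexes form a tensor ideal. The last holds because a short exact sequence of flat sheaves stays exact after any tensor product. The others follow directly from the definition.

(2) If $P$ is adjusted on the members of a covering, it is adjusted, since nullity is local. Conversely, let $j$ be an affine open immersion and $C$ a null complex on its source. Then $j^*P\otimes C=j^*(P\otimes j_*C)$, so adjustedness passes to affine opens. For direct images, $j_*$ preserves flatness and $j_*P\otimes C=j_*(P\otimes j^*C)$.

(3) Put $k=k_{\gamma\delta}$. A complex $C$ is null over $X_\gamma$ if and only if $k_*C$ is null over $X_\delta$. Now use $k_*(k^*P\otimes C)=P\otimes k_*C$. ∎

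The next proof combines the bar resolution of [P, §8.2] with the gluing method of [EP, Lemma A.1].

**Proposition 6.2.** *Every complex $F$ of $X$-flat sheaves on $Y$ admits a weak equivalence $P\to F$ with $P$ adjusted.*

*Proof.* A surjection of complexes of $X$-flat sheaves has $X$-flat kernel. It is a weak equivalence exactly when this kernel is null.

Suppose first that $Y=\operatorname{Spec}R$ is a chart; we may replace $X$ by $\operatorname{Spec}A$. Let $P$ be the direct-sum totalization of the bar complex
$$\cdots\to R\otimes_AR\otimes_AF\to R\otimes_AF.$$
Each of its terms is induced from a complex of flat $A$-modules, so $P$ is adjusted by Lemma 6.1(1). The augmentation $P\to F$ is surjective and is a homotopy equivalence over $A$.

In general, suppose that $F$ is already adjusted on a quasi-compact open $Y_0$, possibly empty. Let $j:V\to Y$ be a chart. Choose an exact sequence
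$$0\to Z\to Q\to j^*F\to0$$
with $Q$ adjusted and $Z$ a null complex of $X$-flat sheaves. Apply $j_*$ and pull back along $F\to j_*j^*F$ to obtain
$$0\to j_*Z\to F'\to F\to0.$$
Then $F'$ has $X$-flat terms, $F'\to F$ is a weak equivalence, and $F'|_V=Q$.

On $V\cap Y_0$, the complex $Z$ is the kernel of a surjection of adjusted complexes. So it has flat terms and is adjusted there. By Lemma 6.1(2), $(j_*Z)|_{Y_0}$ is adjusted, and hence so is the extension $F'|_{Y_0}$. Thus $F'$ is adjusted on $Y_0\cup V$. Induction over a finite covering by charts finishes the proof. ∎

*Proof of Theorem A(3).* Let $\mathcal F$ and $\mathcal F_\gamma$ be the localizations, at weak equivalences, of the categories of complexes of $\mathfrak X$-flat pro-sheaves on $\mathfrak Y$ and of $X_\gamma$-flat sheaves on $Y_\gamma$. By (5.1) there is a commutative square
$$\begin{array}{ccc}\mathcal F&\longrightarrow&\varprojlim\mathcal F_\gamma\\ \downarrow{\scriptstyle\Phi}&&\downarrow{\scriptstyle(\Phi_\gamma)}\\ \mathcal S&\longrightarrow&\varprojlim\mathcal S_\gamma.\end{array}$$
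The vertical arrows are equivalences by Theorem A(2), and the bottom arrow is one by Proposition 4.1. So the top arrow is an equivalence too.

Let $\mathcal P_\gamma$ be the category of adjusted complexes on $Y_\gamma$. By Lemma 6.1 and the definition of adjustedness, these categories form an inverse system of symmetric monoidal categories in which tensor products and transition functors preserve weak equivalences. Proposition 6.2 and (V) give $\mathcal P_\gamma[W^{-1}]\simeq\mathcal F_\gamma$. Therefore
$$\mathcal S\;\simeq\;\mathcal F\;\simeq\;\varprojlim\nolimits_\gamma\mathcal P_\gamma[W^{-1}].\tag{6.1}$$
The right side is a limit of symmetric monoidal $\infty$-categories. We define $\lozenge$ by transporting its tensor product to $\mathcal S$. By cofinality, this does not depend on the presentation of $\mathfrak X$.

At each level, the tensor product is exact and preserves coproducts in each variable. The transition functors preserve colimits, so colimits in the limit are computed componentwise. Hence $\lozenge$ preserves colimits in each variable. Its unit is $\Phi(\mathcal O)=\pi^*E$. The functors $\mathbb Rk_\gamma^!$ are the projections from the limit, so they are tensor functors.

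Let $\mathcal P$ be the category of complexes of pro-sheaves with adjusted components. By construction, $\Phi:\mathcal P\to\mathcal S$ is symmetric monoidal. Pullback from $\mathfrak X$ is a symmetric monoidal functor from complexes of flat pro-sheaves to $\mathcal P$. It preserves weak equivalences, and $\Phi(\pi^*F)=\pi^*(E\otimes F)$. The cotensor product on $\mathfrak X$ is defined by transport along $E\otimes-$ [P, §5.1], so $\pi^*$ is a tensor functor.

Finally, suppose that $\pi$ is affine. Positselski defines his product using the ordinary tensor product of "relatively homotopy flat" complexes. His resolutions [P, Proposition 8.8] are totalizations of bar complexes with terms $(\pi^*\pi_*)^{n+1}F$. They lie in $\mathcal P$ by Lemma 6.1(1). So the intersection of $\mathcal P$ with his class is a tensor subcategory that resolves every complex. By (V), its Verdier quotient is $\mathsf D(\mathfrak Y_{\mathfrak X}\text{-flat})$. Both tensor structures are induced from this subcategory, so they agree. ∎

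## 7. Independence of the base

### 7.1. Regular fibres

By (C3), h-regularity passes to affine opens: if $C$ is acyclic on an affine open, then $j_*C$ is acyclic and $C=j^*j_*C$.

**Lemma 7.1.** *A quasi-compact semi-separated scheme is h-regular if it is covered by spectra of rings over which all finitely presented modules have finite projective dimension. Regular Noetherian rings, and their filtered colimits along flat maps, have this property.*

*Proof.* By (C4), we may work over one such ring. Let $C$ be acyclic. Then $I=\mathbf iC$ is an acyclic complex of injectives. By induction on projective dimension, $\operatorname{Hom}(N,I)$ is acyclic whenever $N$ has finite projective dimension. So $I$ is pure acyclic.

A pure acyclic complex is a filtered colimit of contractible complexes [E, Proposition 2.2]. Thus $I$, and hence $C$, is coacyclic by (C2).

Finitely generated modules over a regular Noetherian ring have finite projective dimension. For a flat filtered colimit of such rings, descend a finite presentation to some stage and pull back a finite projective resolution. ∎

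**Lemma 7.2.** *Let $A$ be Noetherian and $R$ a flat $A$-algebra with h-regular fibres.*

1. *A complex $K$ of $R$-modules that is a contractible complex of injectives over $A$ is coacyclic over $R$.*
2. *A complex $F$ of flat $R$-modules that is pure acyclic over $A$ is pure acyclic over $R$.*

*Proof.* (1) Suppose not. Choose an ideal $\mathfrak p\subset A$ maximal such that $B=\operatorname{Hom}_A(A/\mathfrak p,K)$ is not coacyclic over $R$. The functor $\operatorname{Hom}_A(-,K)$ is exact, so a prime filtration of $A/\mathfrak p$ shows that $\mathfrak p$ is prime.

The complex $B$ is acyclic, and its terms are divisible over $A/\mathfrak p$. So there is an exact sequence of complexes of $R$-modules
$$0\to\bigcup_{s\notin\mathfrak p}\operatorname{Hom}_A(A/(\mathfrak p+sA),K)\to B\to B\otimes_A\kappa(\mathfrak p)\to0.$$
The first term is a filtered union of coacyclic complexes, by maximality. The third is an acyclic complex over the fibre ring, so it is coacyclic over that ring and hence over $R$. By (C2), $B$ is coacyclic, a contradiction.

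(2) The complex $F^+=\operatorname{Hom}_{\mathbb Z}(F,\mathbb Q/\mathbb Z)$ consists of injective $R$-modules and is pure acyclic over $A$. By (1) it is coacyclic over $R$, hence contractible. So $(N\otimes_RF)^+=\operatorname{Hom}_R(N,F^+)$ is acyclic for every $R$-module $N$. ∎

*Proof of Theorem B(1).* Coacyclic complexes are semiacyclic by definition. Conversely, let $N$ be semiacyclic and put $J=\mathbf iN$. Each $J_\gamma$ is coacyclic by Lemma 7.2(1) and (C4). Thus $J=\varinjlim k_{\gamma*}J_\gamma$ is coacyclic by (C2) and (C3), and so is $N$. ∎

### 7.2. Comparing two fibrations

Assume the hypotheses of Theorem B(2). Let $\Lambda$ be the poset consisting of the closed subschemes $Y_\gamma$ and the corresponding subschemes $Y'_{\gamma'}$ for $\pi'$. Each of the two families is cofinal in $\Lambda$.

A module is of type $FP_n$ if it has a projective resolution that is finitely generated in degrees $\le n$. A sheaf is *pseudo-coherent* if it is locally of type $FP_n$ for all $n$.

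**Lemma 7.3.** *For every inclusion $k:Z\to Z'$ in $\Lambda$, the functor $k_*$ preserves pseudo-coherence.*

*Proof.* By [St, 064Z], it suffices to show that $k_*\mathcal O_Z$ is pseudo-coherent. For a transition map in either family this is clear, since $k_*\mathcal O_Z$ is a flat pullback of a coherent sheaf on a Noetherian scheme.

We show by induction on $n$, for all inclusions at once, that $k_*\mathcal O_Z$ is locally $FP_n$. The case $n=0$ is trivial. Assume the claim for $n$, and choose $Z''\supset Z'$ later in the same family as $Z$. Locally we have surjections $R''\to R'\to R$, where $R'$ is $FP_n$ over $R''$ and $R$ is pseudo-coherent over $R''$.

For $m\le n+1$, an $R'$-module $N$ that is $FP_m$ over $R''$ is $FP_m$ over $R'$. This follows by induction on $m$, because the kernel of a surjection $(R')^r\to N$ is $FP_{m-1}$ over $R''$. Take $N=R$ and $m=n+1$. ∎

Let $Z\in\Lambda$ and let $N$ be pseudo-coherent on $Z$. The sheaves $\mathcal Ext^p(N,K)$ are computed by module Ext on affine opens. In the variable $K$, they commute with filtered colimits, with tensoring by flat sheaves, and with direct images from affine opens. By (2.2), they vanish on injectives for $p>0$. So they are the derived functors of $\mathcal Hom(N,-)$ on $Z$-qcoh.

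Let $\mathcal J_Z$ be the class of sheaves $K$ with $\mathcal Ext^{>0}(N,K)=0$ for all pseudo-coherent $N$ on $Z$. This is a sheaf version of the absolutely clean modules of [BGH].

If $Z=Y_\gamma$, taking $N=\pi_\gamma^*M$ shows that $\mathcal J_Z\subset\mathcal I_\gamma$. For $K\in\mathsf C(\mathcal J_Z)$, Lemma 3.1, (2.1) and Lemma 7.2(1) give in turn
$$K\text{ coacyclic}\ \Rightarrow\ \text{all }\mathcal Hom(N,K)\text{ acyclic}\ \Rightarrow\ K\text{ null}\ \Rightarrow\ K\text{ coacyclic}.\tag{7.1}$$
The same argument applies to the primed family. So the first two conditions are equivalent for every $Z\in\Lambda$. We draw two consequences.

First, let $k:Z\to Z'$ be in $\Lambda$ and $K\in\mathcal J_{Z'}$. By Lemma 7.3, $\mathcal Ext^{>0}(k_*\mathcal O_Z,K)=0$, and hence
$$k_*\mathcal Ext^p(N,k^!K)\simeq\mathcal Ext^p(k_*N,K).$$
By Lemma 7.3 and (7.1), $k^!$ takes $\mathsf C(\mathcal J_{Z'})$ into $\mathsf C(\mathcal J_Z)$ and preserves coacyclicity there.

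Second, complexes $F$ of flat sheaves act on $\mathsf C(\mathcal J_Z)$ by tensor product, and
$$\mathcal Hom(N,F\otimes K)\simeq F\otimes\mathcal Hom(N,K),\qquad k^!(F\otimes K)\simeq k^*F\otimes k^!K.$$
The complex $F\otimes K$ is coacyclic if $K$ is, by (C3). It is also coacyclic if $F$ is locally pure acyclic, by (7.1).

Let $\mathcal V_Z$ be the localization of $\mathsf C(Z\text{-flat})$ at maps with locally pure acyclic cone. Let $\mathcal M_Z$ be the localization of $\mathsf C(\mathcal J_Z)$ at maps with coacyclic cone. The two consequences give a symmetric monoidal $\infty$-category and a module over it,
$$\mathcal V=\varprojlim_{Z\in\Lambda}\mathcal V_Z,\qquad\mathcal M=\varprojlim_{Z\in\Lambda}\mathcal M_Z,$$
with transition functors $k^*$ and $k^!$. This construction is symmetric in $\pi$ and $\pi'$.

**Lemma 7.4.** *Every invertible object $\ell\in\mathcal V$ comes from a graded line bundle on $\mathfrak Y$.*

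*Proof.* Let $\ell'$ be an inverse of $\ell$, and fix $Z\in\Lambda$. Represent $\ell_Z$ and $\ell'_Z$ by complexes of flat sheaves $F$ and $F'$.

On an affine open $\operatorname{Spec}R$, work in the tensor category $\mathsf K(R\text{-mod})/(\text{pure acyclic})$. There $\operatorname{Hom}(R,-)=H^0$. Since $F$ is a filtered union of bounded complexes, the coevaluation $R\to F\otimes F'$ factors through $B\otimes F'$ for a bounded subcomplex $B\subset F$. By the triangle identity, $\mathrm{id}_F$ factors through $B$. Thus $H^i(N\otimes F)=0$ for all modules $N$ once $|i|$ exceeds a bound independent of $N$.

For large $|i|$ we then have
$$\operatorname{Tor}_1^R\bigl(N,\operatorname{coker}(F^{i-1}\to F^i)\bigr)=H^{i-1}(N\otimes F)=0.$$
So the cokernels and cocycles of $F$ are flat in these degrees. As $Z$ is quasi-compact, canonical truncation replaces $F$ by a bounded complex of flat sheaves isomorphic to it in $\mathcal V_Z$. The same applies to $F'$.

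It follows that $F$ is invertible in the ordinary derived category of each affine open. Hence it is locally quasi-isomorphic to a shift of the structure sheaf [St, 0FNT]. Truncating once more, on the open and closed subsets where the shift is constant, identifies $\ell_Z$ with a graded line bundle.

The homotopy category of $\mathcal V_Z$ is the derived category of the exact category of flat sheaves. Flat sheaves embed in it fully faithfully and have no negative Ext groups. So the groupoid of graded line bundles on $Z$ embeds fully faithfully into the maximal $\infty$-groupoid of $\mathcal V_Z$. Passing to the limit over $Z$ proves the lemma. ∎

*Proof of Theorem B(2).* By Proposition 6.2, Lemma 7.2(2) and (V), the inclusion of adjusted complexes induces symmetric monoidal equivalences $\mathcal P_\gamma[W^{-1}]\simeq\mathcal V_{Y_\gamma}$. By (7.1), (C1) and (V), the inclusions $\mathcal J_{Y_\gamma}\subset\mathcal I_\gamma$ induce equivalences $\mathcal M_{Y_\gamma}\simeq\mathcal S_\gamma$. Cofinality, (6.1) and Proposition 4.1 now give $\mathcal F\simeq\mathcal V$ and $\mathcal M\simeq\mathcal S$.

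In particular, by part (1), the functor $J\mapsto(J_Z)_{Z\in\Lambda}$ identifies $\mathsf K(\operatorname{Inj}\mathcal T)=\mathsf D^{\rm co}(\mathcal T)$ with the homotopy category of $\mathcal M$. This identification is the same for $\pi$ and $\pi'$.

Put $\omega=\mathbf i(\pi^*E)$. The cone of $\pi^*E\to\omega$ is null by Corollary 3.3. So for $P\in\mathcal P_\gamma$ the map
$$P\otimes\pi_\gamma^*E_\gamma\to P\otimes\omega_\gamma$$
is a weak equivalence, naturally in $P$ and $\gamma$. Hence the equivalence $\Phi$ is identified with the functor $\mathcal V\to\mathcal M$, $a\mapsto a\cdot\omega$. Likewise $\Phi'$ is identified with $a\mapsto a\cdot\omega'$, where $\omega'=\mathbf i(\pi'^*E')$. Thus $\lozenge$ and $\lozenge'$ are transported from the same tensor product on $\mathcal V$, and $\Phi'\Phi^{-1}$ is a tensor equivalence between them.

Choose $\ell,\ell'\in\mathcal V$ with $\omega'\simeq\ell\cdot\omega$ and $\omega\simeq\ell'\cdot\omega'$. Then $\Phi(\ell'\otimes\ell)\simeq\Phi(\mathcal O)$, so $\ell$ is invertible. By Lemma 7.4 it is a graded line bundle $L$. Finally,
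$$\Phi'(a)\simeq a\cdot(\ell\cdot\omega)\simeq\ell\cdot\Phi(a)$$
naturally in $a$. Therefore $\Phi'\Phi^{-1}\simeq L\otimes-$. ∎

### 7.3. Automorphisms

Suppose that $\pi$ has h-regular fibres and that $\mathfrak X$ has a dualizing complex. Let $g$ be any automorphism of $\mathfrak Y$. By Theorem B(1), $g^*$ preserves the semiacyclic complexes. By transport of structure, it takes the semitensor product for $\pi$ to the one for $\pi'=\pi g$. So Theorem B(2) provides a graded line bundle $L_g$ such that
$$L_g^{-1}\otimes g^*(-)$$
is a tensor autoequivalence of $(\mathsf D^{\rm si},\lozenge)$.

*Proof of Corollary C.* Let $\mathfrak Y\to\mathfrak X$ be the morphism of ind-affine ind-schemes given by $\mathfrak A\to\mathfrak R$. Torsion sheaves on $\mathfrak Y$ are discrete $\mathfrak R$-modules, automorphisms of $\mathfrak Y$ correspond to automorphisms of the topological ring $\mathfrak R$, and $\mathfrak X$ has a dualizing complex [P, §§1.4, 11.1].

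The fibres are spectra of polynomial rings in countably many variables over fields. They are h-regular by Lemma 7.1, so the preceding paragraph applies.

Each ring $\Bbbk[x_i:i\ge-n]$ is a unique factorization domain with unit group $\Bbbk^\times$. Its spectrum is therefore connected and has only trivial line bundles, and trivializations can be chosen compatibly in $n$. Hence $L_g\simeq\mathcal O[d]$ for some integer $d$, and $g^*[-d]$ is a tensor autoequivalence. ∎
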